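\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[width=5.8in, height=8.5in, centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\frD}{\mathfrak{D}}
\newcommand{\frN}{\mathfrak{N}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frm}{\mathfrak{m}}
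\newcommand{\frp}{\mathfrak{p}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\hOm}{\widehat{\Omega}}
\newcommand{\hI}{\widehat{I}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\bas}{\mathrm{basic}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\Db}{\mathrm{Db}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[A formal criterion for the de Rham theorem]{A formal criterion for the
de Rham theorem on differentiable groupoids and higher inertia spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider proper differentiable groupoids with semianalytic slices and prove
that the basic forms resolve the constant sheaf on the orbit space if and only
if the Poincar\'e lemma holds for formal basic forms at every object. For these
groupoids, the local contractibility hypothesis in the de Rham theorem of Farsi,
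Pflaum, and Seaton is thus replaced by a strictly weaker condition which is also
necessary, and no stratification is required. The criterion fails if either
semianalyticity or sliceability is omitted. We then extend the de Rham theorem
for the inertia space of a proper Lie groupoid to its $\Gamma$-inertia spaces,
where $\Gamma$ is any retract of a K\"ahler group, and show that it does not
extend to all fundamental groups of closed $3$-manifolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a compact Lie group acting on a manifold, and more generally for a proper
Lie groupoid \cite{PPT}, the basic differential forms compute the real
cohomology of the orbit space. Many moduli spaces, however, are quotients of
spaces which are already singular, such as zero sets of moment maps or
representation varieties. Sjamaar \cite{Sja} proved a de Rham theorem for
symplectic quotients. Farsi, Pflaum, and Seaton \cite[Thm.~5.10]{FPS} proved one
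for every proper, sliceable, structurally (b)-regular differentiable stratified
groupoid which satisfies a local contractibility condition (LC), and they
verified this condition for the inertia groupoid of a proper Lie groupoid.
Condition (LC) asks for a smooth contraction of each slice which is equivariant
and preserves the strata.

Some hypothesis on the singularities is needed even for the trivial group, by an
example of Reiffen \cite{Rei}; see \cite{Tar} for its smooth version. For
isolated complex hypersurface singularities, the holomorphic Poincar\'e lemma is
equivalent to quasi-homogeneity by work of Brieskorn \cite{Bri} and Saito
\cite{Sai}. For smooth forms on more general singular sets, the sufficient
conditions known to us are versions of contractibility \cite{DJZ}. If smooth
forms are replaced by Whitney forms, the Poincar\'e lemma holds on every closed
subanalytic set by a theorem of Brasselet and Pflaum \cite{BP}.

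In this paper, we determine exactly when the de Rham theorem of \cite{FPS} holds,
provided that the slices are semianalytic. Our main result is
Theorem~\ref{thm:main}: \emph{the sheaves of basic forms are a resolution of the
constant sheaf on the orbit space if and only if, at every object, the complex
of formal basic forms is a resolution of $\R$.} The singularities need not be
isolated, and neither a homotopy nor a stratification enters. Since the condition
concerns only formal power series, it can be checked algebraically. For instance,
it holds whenever the completed local rings of the object space are
quasi-homogeneous, with no compatibility between the grading and the groupoid; see
Corollary~\ref{cor:euler}. In particular, it holds if each slice is the closure
of an open semianalytic set, a case in which (LC) can fail.

The theorem of \cite{FPS} does not assume semianalyticity, and we do not improve
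it for slices which are not semianalytic. Indeed, our criterion is false for
general Whitney (b)-regular spaces, by Example~\ref{ex:flat}. It is also false
without sliceability, by Example~\ref{ex:nonslice}, which in addition answers
the two questions of \cite[Rem.~2.9]{FPS} in the negative.

Our main application concerns the \emph{$\Gamma$-inertia groupoid} of a proper
Lie groupoid, whose objects are the homomorphisms from a finitely generated group
$\Gamma$ to the isotropy groups. The inertia groupoid is the case $\Gamma=\Z$.
In Theorem~\ref{thm:inertia}, we prove the de Rham theorem whenever $\Gamma$ is a
retract of a K\"ahler group. This includes free abelian groups, free groups, and
fundamental groups of closed orientable surfaces, and hence spaces of commuting
tuples and moduli spaces of flat connections. In Theorem~\ref{thm:counter}, we
show that the statement is false for general $\Gamma$.

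The idea of the proof is to pass to the dual complex of currents and to filter it
by the dimension of the support, using only countably many subanalytic sets. Each
graded piece is governed by a complex of modules over a ring of differential
operators with coefficients in a countable field, and the same complex governs
formal exactness at a very general point. Several ingredients are classical.
Semicoherence of semianalytic sets is due to Merrien \cite{Mer80,Mer81}, building
on Malgrange \cite{Mal}. The use of Hironaka's diagram of initial exponents along
strata follows Bierstone and Milman \cite{BM}. D\'evissage of Whitney functions
and tempered distributions is familiar from Kashiwara and Schapira \cite{KS}, and
the detection of acyclicity at residue fields from commutative algebra
\cite{Nee}. For the necessity of the criterion we use a linear form of the
theorems of Riquier \cite{Riq} and Seidenberg \cite{Sei}.

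The paper is organized as follows. Section~\ref{sec:fund} contains the
definitions, and Section~\ref{sec:ex} the examples which delimit the main
theorem. In Section~\ref{sec:adm}, we prove that exactness and formal exactness
are equivalent for a class of complexes of differential operators. The de Rham
theorem is deduced in Section~\ref{sec:deRham} and applied to $\Gamma$-inertia
groupoids in Section~\ref{sec:inertia}. The appendix proves two auxiliary results
of analytic geometry in the form in which we need them.

\section{Fundamentals}
\label{sec:fund}

\subsection{Semianalytically sliceable groupoids}
Let $\sfG$ be a second countable proper reduced differentiable groupoid in the
sense of \cite[Sec.~2]{FPS}, with source and target maps
$s,t\colon\sfG_1\to\sfG_0$ and orbit map $\pi\colon\sfG_0\to|\sfG|$.

\begin{definition}
\label{def:slice}
We call $\sfG$ \emph{semianalytically sliceable} if the following holds.
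\begin{enumerate}[{\rm (S1)}]
\item Every object $x$ has an open neighborhood over which $\sfG$ is isomorphic
to $(O\times O)\times(G\ltimes X)$, with $x$ corresponding to $(0,0)$. Here
$O\times O$ is the pair groupoid of an open ball, $G$ is a compact Lie group, and
$X$ is a closed invariant semianalytic subset of an open ball $B$ about the
origin in an orthogonal representation $V$ of $G$.
\item Through every arrow there passes a smooth local section $\sigma$ of $s$
such that $t\circ\sigma$ is an isomorphism between open subsets of $\sfG_0$.
\end{enumerate}
\end{definition}

These conditions hold if $\sfG$ is sliceable in the sense of
\cite[Def.~2.7]{FPS} and its slices have semianalytic equivariant charts. We
refer to an isomorphism as in (S1) as a \emph{chart}. We always take $B$ so small
that $X$ is a finite union of sets $\{f=0,\ g_1>0,\dots,g_k>0\}$ given by
functions which are analytic near $\overline B$.

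\subsection{Basic forms and formal basic forms}
Let $X$ be closed in an open set $B\subset V$, and let $\calI$ be the sheaf of
smooth functions vanishing on $X$. As in \cite{FPS}, a form on $X$ is a section
of the Grauert--Grothendieck complex
\[
 \Omega_X=\Omega_B/(\calI\,\Omega_B+d\calI\wedge\Omega_B).
\]
For $x\in B$, let $\hO_x$ and $\hOm_x$ be the formal power series and the formal
forms on $V$ at $x$, and let $\hI_x=\hI_x(X)$ consist of the Taylor series of
elements of $\calI_x$. Put
\[
 M^0_x=\hI_x\hOm_x+d\hI_x\wedge\hOm_x,\qquad
 \hO_{X,x}=\hO_x/\hI_x,\qquad \hOm_{X,x}=\hOm_x/M^0_x .
\]
Then $\hOm_{X,x}$ is the complex of completed K\"ahler forms of $\hO_{X,x}$, so
it is intrinsic and functorial for smooth maps.

\begin{definition}
For $U\subset|\sfG|$ open, $\Omega_\bas(U)$ is the complex of forms $\omega$ on
$\pi^{-1}(U)$ with $s^*\omega=t^*\omega$. For $x\in\sfG_0$, the complex
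$\hOm_{\bas,x}$ of \emph{formal basic forms} consists of the
$\omega\in\hOm_{\sfG_0,x}$ such that $s^*\omega=t^*\omega$ in $\hOm_{\sfG_1,g}$
for all arrows $g$ from $x$ to $x$. The \emph{formal Poincar\'e lemma} holds at
$x$ if $\R\to\hOm_{\bas,x}$ is a quasi-isomorphism.
\end{definition}

Let us describe these complexes in a chart, writing $\frg$ for the Lie algebra of
$G$. Pulling the equation $s^*\omega=t^*\omega$ back along the arrows from
$(o,x)$ to $(0,x)$ shows that $\omega$ comes from $X$. Restricting it to
$\{g\}\times X$ and contracting it with vector fields on $G$ shows that $\omega$
is invariant and that $\iota_\xi\omega=0$ in $\Omega_X$ for $\xi\in\frg$.
Conversely, these conditions imply $s^*\omega=t^*\omega$: an invariant
representative of $\omega$ on $B$ satisfies
$t^*\omega-s^*\omega=\sum_{|J|\geq1}\pm\theta^J\wedge s^*(\iota_J\omega)$, where
the $\theta^j$ are Maurer--Cartan forms. In the same way, the formal basic forms
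at any $x\in X$ are the elements of $\hOm_{X,x}^{\inv}$ which are annihilated by
all $\iota_\xi$. Here and below, the superscript $\inv$ denotes the elements
which are annihilated by $\frg$ and fixed by $G_x$. Invariant representatives
exist by Corollary~\ref{cor:closed} and averaging in the smooth case, and by
Lemma~\ref{lem:slice} in the formal case.

Thus the basic forms are the horizontal forms which are invariant under local
bisections, as in \cite[Def.~5.3]{FPS}, with contractions taken in the
Grauert--Grothendieck complex. Remark~\ref{rem:strata} treats the variant in which
contractions are only required to vanish on strata. By (S2), a basic form on a
chart extends uniquely to the saturation, and the sheaves $\Omega^k_\bas$ are
fine; cf.~\cite[Props.~5.4, 5.5]{FPS}.

\subsection{Semicoherent families}
By \emph{definable} we mean globally subanalytic. We freely use analytic cell
decomposition, definable choice, definable tubular neighborhoods, the inequality
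$\dim(\overline S\smallsetminus S)<\dim S$, and the {\L}ojasiewicz inequalities;
see \cite{vdDM} for definable geometry.

An \emph{$r$-cell} is a definable analytic submanifold $\Sigma$ with definable
analytic coordinates $u\colon\Sigma\cong\R^r$. We put
$\partial\Sigma=\overline\Sigma\smallsetminus\Sigma$. To \emph{shrink} $\Sigma$
means to replace it by finitely many disjoint $r$-cells in $\Sigma$ whose
complement has dimension less than $r$. The definable analytic functions on
$\Sigma$ form a domain $R(\Sigma)$, and $D(\Sigma)$ denotes the ring of
differential operators with coefficients in $R(\Sigma)$. These functions grow
polynomially in $u$, so the Schwartz space $\calS(\Sigma)$ is a left
$D(\Sigma)$-module and its dual $\calS'(\Sigma)$ is a right one.

\begin{definition}
Let $B\subset V$ be open and definable, and let $W$ be a finite-dimensional vector
space. A family $M=(M_x)_{x\in B}$ of submodules $M_x\subset\hO_x\otimes W$ is
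\emph{semicoherent} if $B$ is a finite union of definable sets $S$ with the
following property. There are a definable open set $S\subset U\subset B$ and
finitely many definable analytic maps $g_j\colon U\to W$ whose Taylor series lie
in $M_x$ for $x\in U$ and generate $M_x$ for $x\in S$. We write $\calM$ for the
sheaf of smooth maps whose Taylor series at each point $x$ lies in $M_x$.
\end{definition}

Submodules of $\hO_x\otimes W$ are closed under coefficientwise convergence, so
$\calM$ is a sheaf of Fr\'echet spaces. By Borel's lemma, each element of $M_x$ is
the Taylor series of a section of $\calM$. The next result is proved in
Appendix~\ref{app:semi}.

\begin{proposition}
\label{prop:semi}
In a chart, the families $\hI$, $M^0$, and
\[
 M^\hor_x=\{\omega\in\hOm_x\mid \iota_\xi\omega\in M^0_x
 \text{ for all }\xi\in\frg\}
\]
are semicoherent.
\end{proposition}

Suppose now that $G$ acts linearly on $V$ and $W$ and that $M$ is an invariant
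semicoherent family. Let $T$ be a slice for a closed subgroup $H$, so that
$G\times_HT\to B$ is an open embedding. For $z\in T$, let $M^T_z$ consist of the
restrictions to $T$ of the elements of $M_z$.

\begin{lemma}
\label{lem:slice}
An equivariant smooth map has its Taylor series at $z$ in $M_z$ if and only if
that of its restriction to $T$ lies in $M_z^T$. If $G_z=H$, then
$M_z^\inv\cong(M^T_z)^H$, and $(M'_z/M_z)^\inv=M_z'^{\,\inv}/M_z^\inv$ for every
invariant semicoherent family $M'\supset M$.
\end{lemma}

\begin{proof}
The space $\calM(B)$ is closed and $G$-invariant, so $M_z$ is stable under
$\frg$. For $a$ in a complement of the Lie algebra of $H$ and $z'\in T$, write
$f^\sharp(a,z')=e^{-a}f(e^az')$. In this description, each $\partial/\partial a_i$
is a combination of the operators in $\frg$ with coefficients depending on $a$,
and hence preserves $M_z$. The formal identity
\[
 f^\sharp(0,z')=\sum_\alpha\frac{(-a)^\alpha}{\alpha!}\,
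 \partial_a^\alpha f^\sharp(a,z')
\]
shows that the $a$-independent extension of an element of $M^T_z$ lies in $M_z$.
Equivariant maps are exactly the $a$-independent extensions of $H$-equivariant
maps on $T$, which gives the first two claims. The identity also shows that an
invariant class in $M'_z/M_z$ has an $a$-independent representative, and we may
average its restriction to $T$ over $H$.
\end{proof}

\section{Examples}
\label{sec:ex}

In the first three examples, the groupoid has only unit arrows, so that all forms
are basic.

\begin{example}[Reiffen's curve \cite{Rei}]
\label{ex:reiffen}
Let $f=x^4+y^5+xy^4$, and let $C$ be its real zero set near the origin. This
curve is parametrized by $-(\tau^5,\tau^4)/(1+\tau)$, and $f$ is formally
irreducible, so $\hI_0=(f)$. A polynomial form $\alpha$ with
$d\alpha=f\,dx\wedge dy$ is closed on $C$. If it were exact in $\hOm_{C,0}$, we
would have $f=\partial_x(fa)+\partial_y(fb)$ for formal series
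$a=\sum a_{ij}x^iy^j$ and $b=\sum b_{ij}x^iy^j$. The coefficients of $x^3y$ and
$x^2y^3$ give $a_{01}=b_{10}=0$. Those of $x^4$, $y^5$, and $xy^4$ then give
\[
 5a_{10}+b_{01}=1,\qquad a_{10}+6b_{01}=1,\qquad 2a_{10}+5b_{01}=1,
\]
which is inconsistent. Hence the formal Poincar\'e lemma fails at the origin.
\end{example}

\begin{example}[The formal condition is weaker than (LC)]
\label{ex:fat}
Let $X=\{f\leq0\}$ near the origin, with $f$ as above. This set is the closure of
its interior, so $\hI_x=0$ and the formal Poincar\'e lemma holds at all $x\in X$.
For any Whitney (b)-regular stratification, topological local triviality shows
that $C$ is a union of connected components of strata. A homotopy as in (LC) would
therefore restrict to a smooth contraction of $C$ and make $\alpha$ exact near the
origin. So (LC) fails.
\end{example}

\begin{example}[Semianalyticity cannot be omitted]
\label{ex:flat}
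Choose a smooth function $g$ which is flat at $0$, positive for $x>0$, and such
that $g(x)/\int_0^xg^3\to0$ along $x=1/n$. For instance, perturb slightly a flat
nonnegative function whose positive zeros are the points $1/n$. The set
$X=\{x\geq0,\ y(y-g(x))=0\}$, stratified by the origin and two arcs, is Whitney
(b)-regular. Rolle's theorem gives $\hI_0=(y^2)$. This ideal is homogeneous, so
the formal Poincar\'e lemma holds everywhere. The form $(y^3/3-gy^2/2)\,dx$ is
closed on $X$. A primitive $\varphi$ near the origin would satisfy
\[
 \tfrac16\int_0^xg^3=\varphi(x,0)-\varphi(x,g(x))=O(g(x)),
\]
which is impossible.
\end{example}

\begin{example}[Sliceability cannot be omitted]
\label{ex:nonslice}
Let $\sfG_0$ consist of two copies of $\R\times S^1$, and let
$\sfG_1\subset\sfG_0\times\sfG_0$ be the equivalence relation which identifies
them by $\phi(x,\theta)=(x,\theta+|x|)$. With the strata $x=0$ and $x\neq0$, this
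is a proper, semianalytic, structurally (b)-regular differentiable stratified
groupoid. It satisfies (S1) and the formal Poincar\'e lemma.

Let $a\,dx+b\,d\theta$ be the restriction of a basic form to the second copy. The
coefficient of $dx$ in its pull-back under $\phi$ is
$a\circ\phi+\operatorname{sgn}(x)\,b\circ\phi$, and its continuity forces
$b(0,\theta)=0$. A closed basic $1$-form therefore has no period. It equals $dh$
on the second copy, and $h\circ\phi$ is smooth because it is continuous and its
differential extends smoothly. Hence the first basic cohomology vanishes, although
$|\sfG|$ is a cylinder.

The same calculation shows that invariant smooth functions, even locally defined
ones, are locally constant along the circle $x=0$. So $|\sfG|$ has no structure of
a differentiable space for which $\pi$ is smooth, and $\sfG$ is not sliceable by
\cite[Prop.~2.12]{FPS}.
\end{example}

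\section{Exactness and formal exactness of admissible complexes}
\label{sec:adm}

\subsection{Statement of the result}
Fix a definable open set $P\subset\R^m$. Let $G\subset O(V)$ be compact, and let
$p\colon V\to\R^m$ be a Hilbert map, meaning that its components generate the
invariant polynomials. Then $p$ is proper and its nonempty fibers are the orbits.
We allow $G=1$, $V=\R^m$, and $p=\mathrm{id}$. For an invariant semicoherent
family $M$ on $p^{-1}(P)$, we call
\[
 F(U)=\calM(p^{-1}U)^G
\]
an \emph{admissible sheaf} on $P$. It is a sheaf of Fr\'echet
$\mathcal C^\infty_P$-modules. Its \emph{formal stalk} is $\hF_y=M_x^\inv$ if
$y=p(x)$, and $\hF_y=0$ if $y\notin p(V)$. For $Z$ closed in $P$, let
$F_Z\subset F(P)$ be the space of sections which are flat on $p^{-1}(Z)$.

An \emph{admissible complex} is a bounded complex of finite direct sums of
admissible sheaves in which each component of the differential is either an
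equivariant differential operator with polynomial coefficients or, up to sign,
the pull-back $p^*$ of forms on $P$.

\begin{theorem}
\label{thm:adm}
Let $F$ be an admissible complex and $U\subset P$ open. Then $F$ is an exact
complex of sheaves on $U$ if and only if $\hF_y$ is exact for every $y\in U$.
\end{theorem}

\subsection{Normal expansions along cells}

\begin{proposition}
\label{prop:good}
Every cell with compact closure in $P$ can be shrunk to cells $\Sigma$ with the
following property. There is a bounded complex $L$ of left modules over
$D=D(\Sigma)$, whose terms are of the form $D\otimes_RN$ with $N$ a direct summand
of a free module of countable rank over $R=R(\Sigma)$, such that:
\begin{enumerate}[{\rm (1)}]
\item Taylor expansion in normal directions defines a continuous chain map
\[
 F_{\partial\Sigma}\longrightarrow\Hom_D(L,\calS(\Sigma))
\]
with kernel $F_{\overline\Sigma}$. Its restriction to $F_Z$ is surjective for every
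closed definable $Z\supset\partial\Sigma$ which is disjoint from $\Sigma$.
\item For $y\in\Sigma$, one has $\hF_y\cong\Hom_D(L,\hO_{\Sigma,y})$ as complexes.
\end{enumerate}
\end{proposition}

We call such cells \emph{good}.

\begin{proof}
We first treat a single admissible sheaf. After shrinking, either $\Sigma$ is
disjoint from $p(V)$, in which case we take $N=0$, or $\Sigma\subset p(V)$.

\emph{Step 1: the slice.} There are finitely many orbit types. After shrinking,
$p$ therefore has a definable analytic section $\sigma$ over $\Sigma$ with
constant isotropy group $H$, and $p^{-1}(\Sigma)\cong G/H\times\Sigma$ is a
submanifold. By definable choice and further shrinking, its normal bundle along
$\sigma$ is $H$-equivariantly and isometrically trivial, with fiber $E$. For a
sufficiently small positive $\epsilon\in R$, the map
\[
 (u,v)\longmapsto\sigma(u)+\epsilon(u)\,v/\sqrt{1+|v|^2}
\]
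identifies $\Sigma\times E$ with a slice $T$, and $GT$ is a bounded tubular
neighborhood of $p^{-1}(\Sigma)$. We may assume that $\sigma(\Sigma)$ lies in one
of the sets $S$ of the definition of semicoherence and that $T$ lies in the
corresponding open set. The generators then restrict to definable analytic maps
$g_j\colon\Sigma\times E\to W$ whose Taylor series lie in $M^T$ everywhere and
generate $M^T$ along $v=0$.

\emph{Step 2: a standard basis.} Expand the $g_j$ in $R[[v]]\otimes W$. For an
$R$-module $\calF$, put $M(\calF)=\sum_j\calF[[v]]\,g_j$. Fix a basis $(w_i)$ of
$W$, and order the monomials $v^\alpha w_i$ first by degree and then
lexicographically. Let $\frN$ be the set of initial, i.e.\ smallest, monomials of
the nonzero elements of $M(R)$. By Dickson's lemma, $\frN$ consists of the
monomial multiples of the initial monomials of finitely many $f_k\in M(R)$. Let
$h$ be the product of their initial coefficients. For $\mu\in\frN$, choose a
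multiple $e_\mu$ of some $v^\alpha f_k$ by an element of $R[1/h]$ whose initial
term is $\mu$. For $\mu\notin\frN$, put $e_\mu=\mu$. This system is unitriangular.
So for every $R[1/h]$-module $\calF$, each element of $\calF[[v]]\otimes W$ is
uniquely a series $\sum c_\mu e_\mu$, and each $c_\mu$ depends on finitely many of
its coefficients.

For the element $v^\alpha g_j$, all $c_\mu$ with $\mu\notin\frN$ vanish.
Otherwise, take the first such $\mu$ with $c_\mu\neq0$, subtract the finitely many
earlier terms, and multiply by a power of $h$; this gives an element of $M(R)$
with initial monomial $\mu$. It follows that
\begin{equation}
\label{eq:basis}
 M(\calF)=\Big\{\sum_{\mu\in\frN}c_\mu e_\mu\Bigm| c_\mu\in\calF\Big\}.
\end{equation}
Shrink $\Sigma$ so that $h$ has no zero, keeping the parametrization of the slice.
Since $M(\hO_{\Sigma,u})=M^T_{(u,0)}$ is $H$-stable, so is $M(R)$ by
\eqref{eq:basis}. The projection onto \eqref{eq:basis}, followed by averaging over
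$H$, is thus an idempotent row-finite matrix over $R$ with image $M(\calF)^H$. If
$N$ is the image of its transpose, then $M(\calF)^H=\Hom_R(N,\calF)$. By
Lemma~\ref{lem:slice}, we obtain $\hF_y\cong\Hom_R(N,\hO_{\Sigma,y})$.

\emph{Step 3: smooth sections.} Let $f\in F_{\partial\Sigma}$. As $|u|\to\infty$,
the distance from $\sigma(u)$ to $p^{-1}(\partial\Sigma)$ tends to zero, and hence
is $O(|u|^{-\theta})$ for some $\theta>0$. The derivatives of the parametrization
of $T$ grow polynomially. So the expansion of $f_{|T}$ in $v$ has Schwartz
coefficients which depend continuously on $f$, and it lies in $M(\calS(\Sigma))^H$
by \eqref{eq:basis}. It vanishes exactly if $f\in F_{\overline\Sigma}$.

Conversely, let $\sum a_jg_j\in M(\calS(\Sigma))^H$. By Borel's lemma, the $a_j$
are the expansions of Schwartz functions $\tilde a_j$ on $\Sigma\times E$. After
multiplication by a cut-off function, these are supported in
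$\{|v|\leq c(1+|u|^2)^{-k}\}$, a set which misses $p^{-1}(Z)$ for suitable $c>0$
and $k$. Average $\sum\tilde a_jg_j$ over $H$, extend it equivariantly to $GT$,
and then extend it by zero. By the {\L}ojasiewicz inequalities, the result is
smooth and is flat outside $GT$. It lies in $F_Z$ by Lemma~\ref{lem:slice} and has
the given expansion.

\emph{Step 4: the differential.} Carry out these steps for all sheaves in the
complex. An equivariant differential operator with polynomial coefficients acts on
restrictions to $T$ as a differential operator with definable analytic
coefficients. In the coordinates of the slices, $p$ has the form
$(u,v)\mapsto(u+O(v),O(v))$. In both cases, the induced map on expansions in $v$
is a row-finite matrix over $D$. Such a matrix is determined by its action on
Schwartz functions. Hence these matrices respect the direct summands of Step~2,
and the resulting differential has square zero. Their transposes define $L$.
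\end{proof}

\begin{corollary}
\label{cor:closed}
In a chart, $\calM^0=\calI\,\Omega_B+d\calI\wedge\Omega_B$. In particular, the
spaces of sections of the right-hand side are closed.
\end{corollary}

\begin{proof}
The inclusion $\supset$ is clear. For the converse, apply the proposition to $M^0$
and the trivial group, using the generators $g\beta$ and $dg\wedge\beta$, where $g$
is a generator of $\hI$ and $\beta$ has constant coefficients. A closed ball in
$B$ has a filtration by compact definable sets $Z_r$ such that
$Z_r\smallsetminus Z_{r-1}$ is a finite disjoint union of good $r$-cells which are
open in $Z_r$. By induction on $r$, a section of $\calM^0$ can be made flat on
$Z_r$ by subtracting the lifts of Step~3. Inside the ball it is therefore a finite
sum of forms $ag\beta$ and $a\,dg\wedge\beta$, where $a$ is flat outside a tube on
which $g$ is defined. The functions $ag$ and $g\,\partial_ia$ extend by zero to
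sections of $\calI$, and $a\,dg=d(ag)-g\,da$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:adm}}
Every compact definable $Z\subset P$ of dimension $r$ has a decomposition
\begin{equation}
\label{eq:dec}
 Z=Z'\sqcup\Sigma_1\sqcup\dots\sqcup\Sigma_k,
\end{equation}
where $Z'$ is compact, $\dim Z'<r$, and the $\Sigma_i$ are good $r$-cells which
are open in $Z$. Fix one for each $Z$, together with the complexes $L_i$. Each
$L_i$ is described by countably many functions, namely the entries of the
idempotents and the coefficients of the differentials. By a countable closure
process, we find a \emph{countable} collection $\frD$ of definable sets such that:
\begin{itemize}
\item $\frD$ contains the semialgebraic sets defined over $\Q$ and is closed under
Boolean operations, products, and coordinate projections, hence under closures;
\item for compact $Z\subset P$ in $\frD$, it contains the cells of \eqref{eq:dec}
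and the graphs of their coordinates and of the functions describing the $L_i$.
\end{itemize}
The \emph{rank} of $y\in P$ is the least dimension of a set in $\frD$ containing
$y$. A point of rank $r$ in $U$ lies in one of the cells \eqref{eq:dec} of an
$r$-dimensional compact set $Z\subset U$ in $\frD$. Conversely, each such cell
contains points of rank $r$, because $\frD$ is countable.

Let $\Sigma$ be one of these $r$-cells. The functions in $R(\Sigma)$ with graph in
$\frD$ form a countable domain $R_0$ which is stable under differentiation. Let
$\K$ be its field of fractions, and let $D_0$ and $D_\K$ be the rings of
differential operators with coefficients in $R_0$ and $\K$. We now regard $L$ as a
complex of projective $D_0$-modules and put $L_\K=D_\K\otimes_{D_0}L$.

\begin{lemma}
\label{lem:generic}
If $y\in\Sigma$ has rank $r$, then $\hF_y$ is exact if and only if $L_\K$ is exact.
\end{lemma}

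\begin{proof}
No nonzero element of $R_0$ vanishes at $y$, so evaluation at $y$ embeds $\K$ into
$\R$. The map $f\mapsto(Q\mapsto(Qf)(y))$ identifies $\hO_{\Sigma,y}$ with
$\Hom_{R_0}(D_0,\R)$. By Proposition~\ref{prop:good}(2) and adjunction,
$\hF_y\cong\Hom_{R_0}(L,\R)=\Hom_\K(L_\K,\R)$.
\end{proof}

Let $C(U)$ be the topological dual of the complex $F(U)$. It consists of the
functionals on $F(P)$ with compact support in $U$. By the closed range theorem and
the Hahn--Banach theorem, a complex of Fr\'echet spaces is exact if and only if
its dual is \cite[IV.7.7]{Sch}. As $F$ is a bounded complex of fine sheaves, we
conclude that
\begin{equation}
\label{eq:dual}
 F\text{ is exact on }U\iff C(U')\text{ is exact for all open }U'\subset U.
\end{equation}

For compact definable $Z$, let $C_Z$ be the complex of functionals supported in
$Z$. It is the annihilator of $F_Z$. To see this, take cut-off functions
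$\chi_\epsilon$ which equal $1$ near $Z$, are supported within distance $\epsilon$
of $Z$, and have derivatives of order $k$ of size $O(\epsilon^{-k})$. By the
{\L}ojasiewicz inequality, $\chi_\epsilon\circ p$ is supported within distance
$O(\epsilon^\theta)$ of $p^{-1}(Z)$. Hence $\chi_\epsilon f\to0$ for $f\in F_Z$, so
that $f$ is a limit of sections vanishing near $Z$.

Let $C_r(U)$ be the union of the $C_Z$ over all compact $Z\subset U$ in $\frD$ with
$\dim Z\leq r$. Then $C_{-1}(U)=0$ and $C_m(U)=C(U)$.

\begin{lemma}
\label{lem:graded}
If $\hF_y$ is exact for all $y\in U$ of rank $r$, then $C_r(U)/C_{r-1}(U)$ is
exact.
\end{lemma}

\begin{proof}
This complex is the directed union of the complexes $C_Z/(C_Z\cap C_{r-1}(U))$, so
it suffices to treat one of them, with $\dim Z=r$. By \eqref{eq:dec},
Proposition~\ref{prop:good}(1), and the open mapping theorem, $F_{Z'}/F_Z$ is
topologically isomorphic to $\bigoplus_i\Hom_{D_0}(L_i,\calS(\Sigma_i))$. Dually,
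\begin{equation}
\label{eq:currents}
 C_Z/C_{Z'}\cong\bigoplus_i\calS'(\Sigma_i)\otimes_{D_0}L_i .
\end{equation}
Taylor expansion is local and lifts can be cut off, so this isomorphism preserves
supports within the $\Sigma_i$. Let $\calS'_<(\Sigma_i)$ consist of the tempered
distributions supported in a set of $\frD$ of dimension less than $r$. Then
\[
 C_Z/(C_Z\cap C_{r-1}(U))\cong
 \bigoplus_i\big(\calS'(\Sigma_i)/\calS'_<(\Sigma_i)\big)\otimes_{D_0}L_i .
\]
Every nonzero $h\in R_0$ acts bijectively on $\calS'/\calS'_<$. Injectivity holds
because the support of a distribution $\lambda$ is contained in the union of
$\{h=0\}$ and the support of $h\lambda$. For surjectivity, note that division by
$h$ is continuous on the Schwartz functions which are flat on $\{h=0\}$, by the
{\L}ojasiewicz inequality. A Hahn--Banach extension $\lambda'$ of
$\varphi\mapsto\lambda(\varphi/h)$ has the property that $h\lambda'-\lambda$ is
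supported in $\{h=0\}$.

Hence $\calS'/\calS'_<$ is a right $D_\K$-module, and each summand above has the
form $(\calS'/\calS'_<)\otimes_{D_\K}L_\K$. By Lemma~\ref{lem:generic}, $L_\K$ is an
exact bounded complex of projective modules. It is therefore contractible, and so
is the tensor product.
\end{proof}

If all $\hF_y$, $y\in U$, are exact, then Lemma~\ref{lem:graded} shows that $C(U')$
is exact for every open $U'\subset U$. By \eqref{eq:dual}, this proves one
implication of the theorem.

For the converse, assume that $F$ is exact on $U$ but that some formal stalk is
not. Choose $y\in U$ of maximal rank $r$ such that $\hF_y$ is not exact. By
\eqref{eq:dual} and Lemma~\ref{lem:graded}, the complexes $C_r(U)$ and
$C_r(U\smallsetminus\{y\})$ are exact, and so is their quotient.

Let $\Sigma\ni y$ be a cell \eqref{eq:dec} of an $r$-dimensional compact set
$Z\subset U$ in $\frD$. If $Z_1\in\frD$ has dimension at most $r$, then $y$ lies
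neither in $Z_1\smallsetminus\Sigma$ nor in its frontier, which belongs to $\frD$
and has dimension less than $r$. Thus $Z_1\subset\Sigma$ near $y$. After
multiplication by a cut-off function, every element of $C_r(U)$ is therefore
congruent modulo $C_r(U\smallsetminus\{y\})$ to an element of $C_Z$. Now
\eqref{eq:currents} gives
\[
 C_r(U)/C_r(U\smallsetminus\{y\})\cong\Db_y\otimes_{D_\K}L_\K,
\]
where $\Db_y$ is the space of germs at $y$ of distributions on $\Sigma$. It is a
right $D_\K$-module because the elements of $\K$ are analytic at $y$.

For a right $D_\K$-module $Q$, put $T_j(Q)=H_j(Q\otimes_{D_\K}L_\K)$. We have shown
that $T_j(\Db_y)=0$ for all $j$. On the other hand, some $T_j(D_\K)$ is nonzero by
Lemma~\ref{lem:generic}. Let $j$ be maximal such that the functor $T_j$ is nonzero.
By the long exact homology sequence, $T_j$ is left exact. It commutes with
directed colimits, so it is nonzero on some finitely generated module, and hence
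on some cyclic module $Q$. The formal adjoint interchanges left and right modules,
so by Lemma~\ref{lem:riquier} the module $Q$ embeds into the analytic germs in
$\Db_y$. Then $0\neq T_j(Q)\subset T_j(\Db_y)=0$, a contradiction. \qed

\section{A de Rham theorem}
\label{sec:deRham}

We use the following theorem of Brasselet and Pflaum \cite{BP}; see also
\cite[Thm.~3.3]{Che}. If $Y$ is a closed subanalytic subset of a real analytic
manifold $P$ and $\Omega_{P,Y}$ is the complex of forms which are flat on $Y$, then
the Whitney--de Rham complex $\Omega_P/\Omega_{P,Y}$ is a resolution of $\R_Y$.

\begin{theorem}
\label{thm:main}
Let $\sfG$ be a semianalytically sliceable groupoid. The following are equivalent.
\begin{enumerate}[{\rm (1)}]
\item The formal Poincar\'e lemma holds at every $x\in\sfG_0$.
\item The complex $\Omega_\bas$ is a fine resolution of the constant sheaf $\R$ on
$|\sfG|$.
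\item For every open $U\subset|\sfG|$, the natural map from the singular cohomology
$H^\bullet(U;\R)$ to $H^\bullet(\Omega_\bas(U))$ is an isomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
It suffices to prove the equivalence of (1) and (2) in a chart. Choose a Hilbert
map $p\colon V\to\R^m$ with first component $|v|^2$. Then $B=p^{-1}(P)$ for an open
half-space $P$, and $p$ identifies $X/G$ with the closed definable subset $Y=p(X)$
of $P$. Let $F^0\subset F^\hor$ be the admissible sheaves associated to $M^0$ and
$M^\hor$ by Proposition~\ref{prop:semi}. Both are complexes, because
$\iota_\xi d=-d\iota_\xi$ on invariant forms. By Corollary~\ref{cor:closed} and
Lemma~\ref{lem:slice},
\[
 F^\hor/F^0=\Omega_\bas\qquad\text{and}\qquad
 \hF^\hor_{p(x)}/\hF^0_{p(x)}=\hOm_{\bas,x}\quad\text{for }x\in X.
\]
The sheaves $\Omega_P$ and $\Omega_{P,Y}$ are admissible for the trivial group. For
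the second, the family is zero on $Y$ and is generated by the constant forms on
$P\smallsetminus Y$. Hence the total complex $F$ of the commutative square
\[
\begin{array}{ccc}
 \Omega_{P,Y}&\longrightarrow&\Omega_P\\
 {\scriptstyle p^*}\big\downarrow&&\big\downarrow{\scriptstyle p^*}\\
 F^0&\longrightarrow&F^\hor
\end{array}
\]
is admissible. Outside $Y$, the horizontal maps are identities. The complex $F$ is
exact if and only if $\Omega_P/\Omega_{P,Y}\to\Omega_\bas$ is a quasi-isomorphism,
which is (2) by the theorem of Brasselet and Pflaum. At $y=p(x)\in Y$, the formal
stalk of $\Omega_{P,Y}$ is zero and that of $\Omega_P$ is a resolution of $\R$. So
$\hF_y$ is exact if and only if the formal Poincar\'e lemma holds at $x$.
Theorem~\ref{thm:adm} now shows that (1) and (2) are equivalent.

The space $|\sfG|$ is Hausdorff, second countable, and locally homeomorphic to the
locally compact subanalytic sets $Y$. Its open subsets are thus paracompact and
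locally contractible, so their singular and sheaf cohomologies agree. Since
$\Omega_\bas$ is fine, (2) implies (3). The converse follows by passing to stalks.
\end{proof}

\begin{remark}
\label{rem:strata}
Suppose that $X$ carries an invariant semianalytic stratification. The proof of
\cite[Thm.~5.10]{FPS} works with the invariant forms on $X$ whose pull-backs to the
strata are horizontal. The corresponding family is semicoherent as well, see the
end of Appendix~\ref{app:semi}. Using it in place of $M^\hor$, the proof above
shows that this complex, too, resolves $\R$ if and only if all its formal stalks
do.
\end{remark}

We turn to a way of verifying condition (1). An \emph{Euler derivation} of a
complete local ring $(\hO_{Z,z},\frm)$ is a derivation which preserves $\frm$ and
whose eigenvalues on $\frm/\frm^2$ have positive real parts. One exists if the
ideal $\hI_z$ is weighted homogeneous with positive weights in some formal
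coordinates.

\begin{proposition}
\label{prop:euler}
Let a compact Lie group $H$ act smoothly on a reduced differentiable space $Z$,
fixing $z$. If $\hO_{Z,z}$ has an Euler derivation, not necessarily invariant, then
the formal Poincar\'e lemma holds at $z$ for $H\ltimes Z$. It then also holds for
$H\ltimes X$ whenever the germ $X$ is a smooth equivariant retract of $(Z,z)$.
\end{proposition}

\begin{proof}
The derivations preserving $\frm$ induce a Lie subalgebra $\mathfrak l$ of
$\mathfrak{gl}(\frm/\frm^2)$. It is normalized by $H$, and so is its radical
$\mathfrak r$. Using a Levi decomposition, write the linear part of the given
derivation as $a+b$, with $a$ in a semisimple subalgebra and $b\in\mathfrak r$. On
each composition factor of the complexified $\mathfrak l$-module $\frm/\frm^2$,
the element $a$ has trace zero and $b$ acts as a scalar. So the eigenvalues of $b$
have positive real parts. By Lie's theorem, the eigenvalues are linear functions
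on $\mathfrak r$, and hence the elements of $\mathfrak r$ with this property form
an open convex $H$-invariant set. Lifting $b$ to a derivation and averaging over
$H$, we obtain an invariant Euler derivation $\delta$.

The contraction $\iota_\delta$ preserves formal basic forms. The kernel of the
augmentation $\hOm_{Z,z}\to\R$ is complete for a filtration whose graded pieces are
quotients of the spaces $S^i(\frm/\frm^2)\otimes\Lambda^j(\frm/\frm^2)$ with
$i+j>0$. So $d\iota_\delta+\iota_\delta d$ is invertible on this kernel. Its
inverse commutes with $d$, with $H$, and with the contractions by the Lie algebra
of $H$. This proves the first claim. For the second, note that the formal basic
complex of $X$ is a retract of that of $Z$.
\end{proof}

In a chart, $X$ is a $G$-equivariant retract of $O\times X$. We therefore obtain
the following.

\begin{corollary}
\label{cor:euler}
Let $\sfG$ be semianalytically sliceable, and suppose that each ring
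$\hO_{\sfG_0,x}$ has an Euler derivation. Then $\Omega_\bas$ is a fine resolution of
$\R$ and computes $H^\bullet(|\sfG|;\R)$. This applies in particular if the slices
$X\subset V$ are the closures of their interiors.
\end{corollary}

\begin{remark}
There is also an equivariant form of the theorem of Brasselet and Pflaum. Let $X$
be any closed invariant subanalytic subset of $V$. In the proof of
Theorem~\ref{thm:main}, replace $M^0_x$ by $0$ for $x\in X$. Along $X$, the family
$M^\hor$ is then generated by horizontal polynomial forms, so both families are
semicoherent. The formal complexes are those of $G\ltimes V$, which resolve $\R$ by
Proposition~\ref{prop:euler}. Hence the invariant horizontal Whitney forms on $X$
always compute $H^\bullet(X/G;\R)$.
\end{remark}

\section{The $\Gamma$-inertia groupoids of a proper Lie groupoid}
\label{sec:inertia}

\subsection{Statement of the results}
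Let $\sfG$ be a proper Lie groupoid and $\Gamma$ a group with $k<\infty$ generators.
Evaluation on the generators embeds
\[
 \Lambda^\Gamma_0\sfG=\{(x,\rho)\mid x\in\sfG_0,\ \rho\in\Hom(\Gamma,\sfG_x)\}
\]
as a closed subset of $\sfG_1^k$. The induced reduced differentiable structure does
not depend on the generators. The \emph{$\Gamma$-inertia groupoid}
$\Lambda^\Gamma\sfG$ is the translation groupoid of the conjugation action of
$\sfG$ on this space. Recall that a \emph{K\"ahler group} is the fundamental group
of a compact K\"ahler manifold.

\begin{theorem}
\label{thm:inertia}
The groupoid $\Lambda^\Gamma\sfG$ is semianalytically sliceable. If $\Gamma$ is a
retract of a K\"ahler group, then its basic forms are a fine resolution of $\R$ and
compute $H^\bullet(|\Lambda^\Gamma\sfG|;\R)$.
\end{theorem}

The class of groups in the theorem is closed under finite products. It contains
$\Z^k$, which is a retract of $\Z^{2k}$, and the free group of rank $k$, which is a
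retract of the surface group of genus $k$.

\begin{theorem}
\label{thm:counter}
There is a closed $3$-manifold with fundamental group $\Gamma$ such that, for
$\sfG=SO(3)$, the basic forms on
$\Lambda^\Gamma\sfG=SO(3)\ltimes\Hom(\Gamma,SO(3))$ are not a resolution of $\R$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:inertia}}
Fix an object $(x,\rho)$ and put $G=\sfG_x$. By the linearization theorem
\cite[Cor.~3.11]{PPT}, $\sfG$ is isomorphic near $x$ to the product of a pair
groupoid with the translation groupoid of a ball in a representation $V$ of $G$.
Near $(x,\rho)$, the groupoid $\Lambda^\Gamma\sfG$ is then isomorphic to the product
of that pair groupoid with $G\ltimes X_\Gamma$ near $(\rho,0)$, where
\[
 X_\Gamma=\{(\rho',v)\in\Hom(\Gamma,G)\times V\mid\rho'(\Gamma)v=v\}.
\]
This is an analytic subset of $G^k\times V$. Let $H$ be the centralizer of
$\rho(\Gamma)$, and let $X$ be the intersection of $X_\Gamma$ with the slice at
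$(\rho,0)$ given by the exponential map of an invariant analytic metric. Then
$H\ltimes X$ provides a chart as in (S1), and $X$ is an $H$-equivariant retract of
the germ of $X_\Gamma$. Local bisections of $\sfG$ induce the sections required in
(S2).

By Theorem~\ref{thm:main} and Proposition~\ref{prop:euler}, it remains to exhibit
the germ of $X_\Gamma$ at $(\rho,0)$ as an $H$-equivariant retract of a germ with an
Euler derivation. A retraction of groups $\Gamma'\to\Gamma$ makes $X_\Gamma$ an
equivariant retract of $X_{\Gamma'}$, so we may assume that $\Gamma$ is K\"ahler.

We use the theorem of Goldman and Millson \cite[Thm.~1]{GM}: if $\Pi$ is a K\"ahler
group and $G'$ a real algebraic group, then the germ of $\Hom(\Pi,G')$ at a
homomorphism with image in a compact subgroup is analytically isomorphic to a
quadratic cone. The reduced germ is then a cone as well, so it has an Euler
derivation. Let
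\[
 \Delta=\Z^2\rtimes\{\pm1\}
 =\langle r_0,r_1,r_2\mid r_0^2,\ r_1^2,\ r_2^2,\ (r_0r_1r_2)^2\rangle .
\]
This group is K\"ahler. It is the fundamental group of the quotient of the product
of an elliptic curve and a K3 surface by the involution which is $-1$ on the first
factor and an Enriques involution on the second. Take $\Pi=\Gamma\times\Delta$ and
$G'=(G\times\{\pm1\})\ltimes V$. For $v\in V$, let $s_v=(1,-1,2v)\in G'$ be the point
reflection in $v$. An element of $G\ltimes V$ commutes with $s_v$ exactly if it
fixes $v$, and a product of three point reflections is a point reflection. We can
therefore define a smooth $H$-equivariant map
\[
 i\colon X_\Gamma\longrightarrow\Hom(\Pi,G')
\]
by letting $i(\rho',v)$ be $\rho'$ on $\Gamma$ and send $r_0,r_1,r_2$ to
$s_0,s_v,s_0$. The image of $i(\rho,0)$ lies in the compact group $G\times\{\pm1\}$.

Every involution in $G'$ close to $s_0$ is a point reflection. So a homomorphism
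$\varphi$ close to $i(\rho,0)$ satisfies $\varphi(r_j)=s_{v_j}$ for some $v_j\in V$,
and $\varphi(\Gamma)\subset G\ltimes V$ fixes $v_0$ and $v_1$. The $G$-component
$\rho_\varphi$ of $\varphi_{|\Gamma}$ then fixes $v_1-v_0$. The map
$\varphi\mapsto(\rho_\varphi,v_1-v_0)$ is a smooth $H$-equivariant left inverse of
the germ of $i$. \qed

\subsection{Proof of Theorem~\ref{thm:counter}}
Kapovich and Millson \cite[Thm.~1.1]{KM} prove the following. For every affine
scheme $C$ of finite type over $\Q$ and every rational point $c$, there are a closed
$3$-manifold with fundamental group $\Gamma$, a homomorphism
$\rho\colon\Gamma\to PO(3,\R)=SO(3)$ with dense image, and an isomorphism over $\Q$
from a neighborhood of $\rho$ in $\Hom(\Gamma,PO(3))$ onto a neighborhood of $(1,c)$
in $PO(3)^l\times C$, for some $l$, which maps $\rho$ to $(1,c)$.

Apply this to the origin of Reiffen's curve and pass to real points. The
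centralizer of $\rho(\Gamma)$ is trivial, so $\hOm_{\bas,\rho}=\hOm_{X,0}$ for a
slice $X$, and the germs $\R^3\times X$ and $\R^{3l}\times C$ are isomorphic. A
Euclidean factor does not change the cohomology of formal forms, as one sees by
contracting with the Euler field of that factor. Hence
$H^1(\hOm_{\bas,\rho})\cong H^1(\hOm_{C,0})\neq0$ by Example~\ref{ex:reiffen}, and
the claim follows from Theorem~\ref{thm:main}. \qed

\appendix
\section{Auxiliary results from analytic geometry}

\subsection{Proof of Proposition~\ref{prop:semi}}
\label{app:semi}
The result is essentially contained in \cite{Mer80,Mer81}, and Step~2 below adapts
an argument of \cite[Ch.~VI]{Mal}. We give a proof because we need definable
generators.

Let $A$ be the ring of germs of analytic functions along $\overline B$. It is
Noetherian \cite{Fri}, its maximal ideals correspond to the points of $\overline B$,
and it is regular and excellent \cite[Thm.~102]{Mat}. An \emph{\'etale patch} is an
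\'etale $A$-algebra $A'$ with an $A$-algebra homomorphism to the definable analytic
functions on a definable open set $U\subset B$. Then $A'$ is Noetherian, the partial
derivatives extend to $A'$, and $A'\to\hO_x$ is flat for $x\in U$. Two patches
combine to a patch on the intersection by means of the tensor product.

Call a family \emph{\'etale semicoherent} if it is semicoherent with generators
taken from \'etale patches. By flatness, this property is preserved by finite
intersections and by inverse images under matrices over $A$. If $\hI$ has it, then
so does $M^0$, which is generated by the forms $g\beta$ and $dg\wedge\beta$, and
hence so does $M^\hor$. It is thus enough to treat $\hI$.

\emph{Step 1: reduction.} By Noetherian induction, $X$ is a finite union of
definable sets $C$, each open in a set $\{x\in B\mid\frp(x)=0,\ h(x)\neq0\}$, where
$\frp\subset A$ is prime, $h\notin\frp$, and $(A/\frp)_h$ is regular. Such a $C$ is
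a manifold of dimension $e=\dim A/\frp$. If the families $\hI(C)$ are \'etale
semicoherent, then so is their intersection. The generators of the intersection
vanish on $X$, so it equals $\hI(X)$. We may therefore fix one $C$.

Let $\tA$ be the normalization of $A/\frp$, a finite $A$-algebra. By means of module
generators, its real points over $B$ form a closed definable subset of some
$B\times\R^l$. The projection $\nu$ to $B$ is proper and has finite fibers. Let
$\tC$ be the closure of $\nu^{-1}(C)$; it has dimension $e$ at each of its points.
By excellence, the completion $\tA_a^\wedge$ at $a\in\tC$ is a domain of dimension
$e$. Put
\[
 J_x=\ker\Big(\hO_x\longrightarrow\prod_{a\in\tC,\ \nu(a)=x}\tA_a^\wedge\Big).
\]

\emph{Step 2: the inclusion $\hI_x(C)\subset J_x$.} Suppose that a smooth function
$f$ vanishes on $C$ near $x$ but has nonzero image in some $\tA_a^\wedge$. Choose a
system of parameters $z=(z_1,\dots,z_e)$ in $\tA$ at $a$. The domain $\tA_a^\wedge$
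is a finite extension of $\R[[z]]$, so some nonzero element of $\R[[z]]$ is a
multiple of the image of $f$. Let $\varphi$ be a smooth function with this Taylor
series. For $q\in\tC$ near $a$, we have $\varphi(z(q))=O(|q-a|^k)$ for all $k$.
Moreover, $|q-a|^j=O(|z(q)|)$ for some $j$, because $(z)$ contains a power of the
maximal ideal. Thus $\varphi(z)=O(|z|^k)$ for all $k$ on the image of a small
definable neighborhood of $a$ in $\tC$.

The map $z$ has finite fibers near $a$, so the origin lies in the closure of the
interior of this image. By curve selection and the {\L}ojasiewicz inequality, the
image contains balls of radius $\epsilon^c$ within distance $\epsilon$ of the origin,
for a fixed $c$ and arbitrarily small $\epsilon$. On these balls $\varphi$ is
$O(\epsilon^k)$ for all $k$, and by the interpolation inequalities so is each of its
derivatives. Hence $\varphi$ is flat at the origin, a contradiction.

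\emph{Step 3: generators.} Partition $B$ into finitely many cells $S$ on each of
which the following holds.
\begin{itemize}
\item The set $\tC\cap\nu^{-1}(S)$ is the disjoint union of finitely many continuous
sections $a_i$.
\item Some $b\in\tA$ separates the complex points of the fiber of
$\operatorname{Spec}\tA$ over each $x\in S$.
\item For some monic $\chi\in A[\tau]$ with $\chi(b)=0$, the number of distinct
complex roots of $\chi(x,\tau)$ is constant on $S$.
\end{itemize}
The second condition can be met because the fibers have bounded cardinality, so
that a fixed finite list of linear forms on $\R^l$ contains a separating one for
each fiber.

Over $S$, write $\chi=\chi_1\chi_2$ with coprime monic factors such that the roots
of $\chi_1$ are exactly the $b(a_i(x))$. Grouping the roots by proximity extends
this factorization definably and analytically to a definable open set $U\supset S$.
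The $A$-algebra $A'$ of coprime monic factorizations of $\chi$ with the given degrees
is \'etale, since its Jacobian is the resultant. We have thus obtained an \'etale
patch. A relation $1=\lambda_1\chi_1+\lambda_2\chi_2$ in $A'[\tau]$ yields the
idempotent $\varepsilon=(\lambda_2\chi_2)(b)$ of $A'\otimes_A\tA$.

For $x\in S$, the ring $\hO_x\otimes_A\tA$ is the product of the completions of $\tA$
at the maximal ideals over $x$, and $\varepsilon$ projects onto the factors
$\tA^\wedge_{a_i(x)}$. So $J_x$ is the annihilator of $\varepsilon$ in $\hO_x$. By
flatness, it is generated by finitely many generators $g_j$ of the annihilator of
$\varepsilon$ in $A'$. The points of $\tC\cap\nu^{-1}(U)$ where $\varepsilon=0$ have
a closed image in $U$ which misses $S$. After we remove this image from $U$, the
equations $g_j\varepsilon=0$ show that the $g_j$ vanish on $C\cap U$. Together with
Step~2, this proves that $\hI(C)=J$ is \'etale semicoherent. \qed

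\medskip
Finally, consider the family of Remark~\ref{rem:strata}. After shrinking $B$, each
stratum contains a dense finite union of sets $C$ as in Step~1 which are open in
the stratum. A form has zero pull-back to $C$ if and only if its products with
$df_1\wedge\dots\wedge df_c$ vanish at the points of $C$, where $c$ is the
codimension of $C$ and the $f_i$ run through generators of $\frp$. The family in
question is therefore a finite intersection of inverse images of the $\hI(C)$ under
matrices over $A$, and so it is semicoherent.

\subsection{Generic solutions of linear systems}
The next lemma is a linear case of Seidenberg's embedding theorem \cite{Sei}, with
the base point kept fixed. The convergence statement in its proof is a case of
Riquier's theorem \cite{Riq}.

\begin{lemma}
\label{lem:riquier}
Let $\K$ be a countable field of germs of real analytic functions at $0\in\R^r$
which is stable under differentiation. Then every cyclic left $D_\K$-module embeds
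into the module of analytic germs at $0$.
\end{lemma}

\begin{proof}
Write the module as $D_\K/J$, and order multi-indices first by degree and then
lexicographically. Let $\frN$ be the set of largest exponents of the nonzero elements
of $J$. The $\partial^\gamma$ with $\gamma\notin\frN$ form a $\K$-basis of $D_\K/J$.
Evaluation at $0$ makes $\R$ a $\K$-vector space of uncountable dimension. So there
is an injective $\K$-linear map $\lambda\colon D_\K/J\to\R$ such that the numbers
$c_\gamma=\lambda(\partial^\gamma)$ satisfy $|c_\gamma|\leq1$ for $\gamma\notin\frN$.
The formal series $f=\sum_\gamma c_\gamma u^\gamma/\gamma!$ satisfies
$(Qf)(0)=\lambda(Q)$ for all $Q\in D_\K$, so its annihilator is exactly $J$. It
remains to show that $f$ converges.

By Dickson's lemma, $J$ contains finitely many operators
$\partial^\alpha+\sum_{\beta<\alpha}a_\beta\partial^\beta$ such that every
$\gamma\in\frN$ has the form $\alpha+\delta$ for one of them. Then
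\[
 c_\gamma=-\sum_{\beta<\alpha}\ \sum_{\eta}\binom{\delta}{\eta}\,
 \partial^\eta a_\beta(0)\,c_{\beta+\delta-\eta},
\]
and all indices $\beta+\delta-\eta$ precede $\gamma$. Choose constants with
$|\partial^\eta a_\beta(0)|\leq K\,|\eta|!\,\kappa^{|\eta|}$. Choose positive weights
$w$ with $w\cdot\beta<w\cdot\alpha$ for the finitely many pairs $\beta<\alpha$ which
occur, and put $\varrho=(\tau^{w_1},\dots,\tau^{w_r})$. For large $\tau>1$, we have
$\min_i\varrho_i\geq2\kappa$ and $2K\sum_{\beta<\alpha}\varrho^{\beta-\alpha}\leq1$.

We claim that $|c_\gamma|\leq|\gamma|!\,\varrho^\gamma$. This is clear for
$\gamma\notin\frN$. For $\gamma\in\frN$, we use induction, the inequality
$|\beta|\leq|\alpha|$, and the identity
$\sum_{|\eta|=j}\binom\delta\eta=\binom{|\delta|}{j}$ to obtain
\[
 |c_\gamma|\leq K\sum_{\beta<\alpha}\varrho^{\beta+\delta}
 \sum_{j\leq|\delta|}\binom{|\delta|}{j}\,j!\,(|\gamma|-j)!\,2^{-j}
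 \leq 2K\,|\gamma|!\,\varrho^\gamma\sum_{\beta<\alpha}\varrho^{\beta-\alpha}
 \leq|\gamma|!\,\varrho^\gamma .
\]
Since $|\gamma|!/\gamma!\leq r^{|\gamma|}$, the series $f$ converges near $0$.
\end{proof}

\end{document}
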